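# A short proof of polynomial mixing for time-changes of Heisenberg nilflows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forni and Kanigowski proved that generic non-trivial time-changes of a Heisenberg nilflow have polynomial decay of correlations if the nilflow has bounded type, and stretched polynomial decay for almost every nilflow. We give one short argument for both results. It proves more: for almost every nilflow, and for every nilflow of bounded type, *every* non-trivial time-change of Sobolev class $W^s$, $s>7/2$, has polynomial decay of correlations. The main step shows that the times at which a Birkhoff sum visits a short interval have gaps at many scales.

## 1. Introduction

The Heisenberg group is $\mathbb R^3$ with the product
$$[x,y,z][x',y',z']=[x+x',\,y+y',\,z+z'+xy'].$$
Let $X_0,Y_0,Z$ be the corresponding basis of its Lie algebra. Up to an automorphism, every lattice is $\Gamma=\mathbb Z\times\mathbb Z\times K^{-1}\mathbb Z$ for an integer $K\ge1$. Let $M$ be the left quotient by $\Gamma$, with Haar probability measure $\mathrm{vol}$. We write $W^s$ for the $L^2$ Sobolev spaces and $\|\cdot\|_s$ for their norms.

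Fix $X=a(X_0+\rho Y_0+\rho'Z)$ with $a\ne0$ and $\rho$ irrational, and let $\phi_t(x)=x\exp(tX)$ be the nilflow. Given a positive $\alpha\in W^s(M)$, let $\psi_t$ be the flow of $V=\alpha X$, and put $\tau=1/\alpha$. This flow preserves the probability measure $\mu$ proportional to $\tau\,\mathrm{vol}$. Its correlations are
$$\mathcal C_t(h,g)=\int (h\circ\psi_t)\,\bar g\,d\mu-\int h\,d\mu\int\bar g\,d\mu .$$
The time-change is *trivial* if $\tau$ is cohomologous to a constant.

### Previous results

Avila, Forni and Ulcigrai [AFU] proved that non-trivial time-changes in a dense class are mixing. Avila, Forni, Ravotti and Ulcigrai [AFRU] extended this to higher step. Neither result gives a rate.

The best rates I know of are the two main theorems of Forni and Kanigowski [FK1, §2]. For $s>7/2$ and non-trivial $\alpha\in W^s(M)$ with $Z\tau$ in a generic set, they prove
$$|\mathcal C_t(h,g)|\le C\,\mathcal E(t)\,\|h\|_s\,(\|g\|_0+\|Zg\|_0)$$
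with the following rates.

* For a set of nilflows of full Hausdorff dimension (bounded type), $\mathcal E(t)=(1+|t|)^{-\delta}$ for some $\delta>0$.
* For almost every nilflow, $\mathcal E(t)=(1+|t|)^{-1/(1+\log^{\theta}(1+|t|))}$ for every $\theta>1/2$.

Their proof constructs Bufetov functionals by representation theory and renormalization, continues them analytically, bounds their valency, and applies Brudnyi's inequality for sublevel sets of analytic functions. The genericity hypothesis provides the analyticity. I know of no other proof.

### The result

Let $q_n$ be the continued fraction denominators of $\rho$. We assume:

**(D)** For each $\gamma\in(0,1)$ there is $c>0$ such that $\#\{n: L^\gamma\le q_n\le L\}\ge c\log L$ for all large $L$.

This holds if $\rho$ has bounded type, since then $q_{n+1}\le Cq_n$. It also holds for almost every $\rho$, since $n^{-1}\log q_n\to\pi^2/(12\log2)$ almost everywhere by the Khinchin–Lévy theorem [EW, Ch. 3].

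**Theorem.** *Assume (D). Let $s>7/2$ and let $\alpha\in W^s(M)$ be positive. Then one of the following holds.*

1. *$\tau-\int\tau\,d\mathrm{vol}=Xu$ for a continuous function $u$.*
2. *There are $C,\delta>0$ such that, for all $t\in\mathbb R$, all $h\in W^s(M)$ and all $g$ with $g,Zg\in L^2(M)$,*
$$|\mathcal C_t(h,g)|\le C(1+|t|)^{-\delta}\,\|h\|_s\,(\|g\|_0+\|Zg\|_0).$$

This contains both theorems of [FK1], with the same regularity and the same norms. Indeed, the nilflows satisfying (D) have full measure and include those of bounded type, and $(1+|t|)^{-\delta}$ is eventually smaller than the second rate above. (The statements in [FK1] leave implicit the subtraction of the means, both from $\tau$ and in the correlations.)

Besides the proof, two things are new: the genericity hypothesis is removed, and the rate is polynomial for almost every nilflow. Under (D), this settles the questions on general smooth time-changes and on polynomial decay raised in [AFU, Questions (a) and (d)].

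### Method and credit

Let $\Phi(y,z)$ be the return time of $\psi_t$ to a transverse torus, and let $S_N$ denote Birkhoff sums for the return map. The flow shears central curves by about $S_N\Phi_z$. The difficulty is to show that this shear is rarely small. We do so in three steps.

1. Along every orbit, the walk $k\mapsto S_k\Phi_{zz}$ leaves any short interval at every continued fraction scale, and stays away for a while (Lemma 4).
2. Hence it spends a polynomially small fraction of its time in that interval (Proposition 5).
3. Where $S_N\Phi_z$ is small, $N^{-1}\partial_yS_N\Phi_z$ is mostly small too. But along orbits the latter function follows the walk (Proposition 6).

An integration by parts then gives the theorem. The only substantial external input is Hardy and Littlewood's 1914 *upper* bound for quadratic exponential sums. All lower bounds are proved here.

Mixing by shearing goes back to Marcus [Ma], and the use of the central direction to [AFU]. The final integration by parts is a variant of arguments in [FU] and [FK1]. Lemma 2 is Katok's Fourier computation for the skew-shift [Ka], also used in [AFU]. Lower bounds for Birkhoff sums along every orbit were used in [FK2], for bounded type, to prove Ratner's property. The count in Proposition 5 is the standard one for porous sets.

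Constants $C,c>0$ may depend on $K,X,s,\alpha$ and may change from line to line.

## 2. Preliminaries

### Arithmetic

Write $e(x)=e^{2\pi ix}$, and $\|x\|_{\mathbb T}$ for the distance from $x$ to $\mathbb Z$. We use the standard facts
$$q_{n+2}\ge2q_n,\qquad \|q_n\rho\|_{\mathbb T}<\frac1{q_{n+1}},\qquad \|m\rho\|_{\mathbb T}>\frac1{2q_n}\quad(0<|m|<q_n).\tag{1}$$
Also, every point of $\mathbb T=\mathbb R/\mathbb Z$ is within $2/q_n$ of some $j\rho$ with $0\le j<q_n$.

Fix $\beta=0.51$. By (D),
$$\text{for each }k\ge1\text{ there is }n\text{ with }k<q_n\le Ck^{2\beta}.\tag{2}$$
In particular $\|m\rho\|_{\mathbb T}\ge c\,m^{-2}$ for $m\neq0$. We need two more classical facts.

**Fact A** (Hardy–Littlewood [HL]; stated in this form in [RS, §3]). *There is an absolute constant $C$ such that, for every irrational $\theta$, every continued fraction denominator $Q$ of $\theta$, every real $\xi$ and every $k\ge0$,*
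$$\Big|\sum_{0\le j<k}e(\theta j^2/2+\xi j)\Big|\le C\big(k/\sqrt Q+\sqrt Q\big).$$

**Fact B.** *For each $\varepsilon>0$ there is $B$ such that, for every real $\theta$, some integer $1\le b\le B$ satisfies $\|b^2\theta\|_{\mathbb T}\le\varepsilon$.*

Here is the usual proof of Fact B. Cut $\mathbb T$ into finitely many arcs of length at most $\varepsilon/2$, and colour $j$ by the arc containing $j^2\theta/2$. By van der Waerden's theorem there is a monochromatic progression $j-b,j,j+b$ in $[1,B]$, where $B$ depends only on the number of colours. The second difference of $j^2\theta/2$ along it is $b^2\theta$.

### The return map

Multiplying $X$ or $\alpha$ by a constant only rescales or reverses time. So assume $a=1$ and $\int\tau\,d\mathrm{vol}=1$. Since $s>7/2$, the space $W^s(M)$ is an algebra contained in $C^2(M)$, and it contains $\tau$.

Identify $p=(y,z)\in\mathbb T^2$ with $\Gamma[0,y,-z/K]\in M$. Multiplying on the right by $\exp X$ and on the left by $[-1,0,0]\in\Gamma$ shows that $\phi_1$ acts on this torus as the skew-shift
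$$T(y,z)=(y+\rho,\;z+Ky+\sigma),\qquad\sigma=K(\rho/2-\rho').$$
Its iterates are
$$T^j(y,z)=(y+j\rho,\;z+Kjy+\sigma_j),\qquad \sigma_j=j\sigma+K\tbinom j2\rho .\tag{3}$$
The map $(p,t_0)\mapsto\phi_{t_0}(p)$ identifies $\mathbb T^2\times[0,1)$ with $M$, Lebesgue measure with $\mathrm{vol}$, and $-K\partial_z$ with $Z$.

For $f$ on $\mathbb T^2$, $F$ on $M$, $k\ge0$ and $t\in\mathbb R$, put
$$S_kf=\sum_{0\le j<k}f\circ T^j,\qquad S_{-k}f=-S_kf\circ T^{-k},\qquad I_tF=\int_0^tF\circ\phi_{t'}\,dt'.$$
Let $\widetilde F$ be the restriction of $I_1F$ to $\mathbb T^2$. The map $F\mapsto\widetilde F$ preserves means. It is bounded from $W^s(M)$ to $W^s(\mathbb T^2)$: differentiate under the integral for integer $s$, and interpolate. Moreover $\widetilde{ZF}=-K\partial_z\widetilde F$, and
$$I_tF(\phi_{t_0}p)=S_{\lfloor t\rfloor}\widetilde F(p)+O(\|F\|_\infty)\qquad(0\le t_0<1).\tag{4}$$
Set $\Phi=\widetilde\tau\in W^s(\mathbb T^2)$. Subscripts $y,z$ denote partial derivatives.

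## 3. Fourier estimates

Let $e_{m,\ell}(y,z)=e(my+\ell z)$. Call $f$ *centred* if $\hat f(m,0)=0$ for all $m$. Every $z$-derivative is centred. Define the rectangle
$$\mathcal R_n(\eta)=[-\eta/q_n,\eta/q_n]\times[-\eta,\eta].$$

**Lemma 1.** *Let $f$ be centred.*

(a) *If $f\in W^{s-2}$, then $\|S_kf\|_\infty\le C\|f\|_{s-2}\sqrt{q_n}$ for $0\le k\le q_n$. Hence, by (2), $\|S_kf\|_\infty\le C\|f\|_{s-2}|k|^\beta$ for all $k$.*

(b) *If $f\in W^{s-2}$ and $\varepsilon>0$, there is $\eta>0$ such that $|S_{q_n}f(p')-S_{q_n}f(p)|\le\varepsilon\sqrt{q_n}$ for all $n$, all $p$ and all $p'\in p+\mathcal R_n(\eta)$.*

(c) *If $f\in W^{s-3}$, then $\|\sum_jc_j\,f\circ T^j\|_0\le C\|f\|_{s-3}(\sum_j|c_j|^2)^{1/2}$ for every finite sequence $(c_j)$.*

*Proof.* (a) Let $\ell\ne0$. By (3), $S_ke_{m,\ell}(p)$ is, up to a factor of modulus one, a sum as in Fact A with $\theta=K\ell\rho$. Let $Q$ be the last denominator of $\theta$ not exceeding $2q_n$. Then $\|QK\ell\rho\|_{\mathbb T}<1/(2q_n)$, so $QK|\ell|\ge q_n$ by (1). Fact A gives
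$$\|S_ke_{m,\ell}\|_\infty\le C\sqrt{|\ell|q_n}\qquad(0\le k\le q_n).\tag{5}$$
Since $s-2>3/2$, Cauchy–Schwarz gives $\sum|\hat f(m,\ell)||\ell|^{1/2}\le C\|f\|_{s-2}$. This proves (a).

(b) If $p'=p+(\Delta y,\Delta z)$, then
$$e_{m,\ell}(T^jp')-e_{m,\ell}(T^jp)=\big[e(m\Delta y+\ell\Delta z+K\ell j\Delta y)-1\big]\,e_{m,\ell}(T^jp).$$
On $0\le j<q_n$, the bracket has supremum and total variation at most $C(|m|+|\ell|)\eta$. Use (5) either directly or after summation by parts, and then sum over $m,\ell$:
$$|S_{q_n}f(p')-S_{q_n}f(p)|\le C\sqrt{q_n}\sum_{m,\ell}|\hat f(m,\ell)|\,|\ell|^{1/2}\min\{1,(|m|+|\ell|)\eta\}.$$
The last sum tends to zero with $\eta$, by dominated convergence.

(c) Put $f_m=\sum_{\ell\ne0}\hat f(m,\ell)e_{m,\ell}$. The spectrum of $f_m\circ T^j$ lies in $\{(m+K\ell j,\ell):\ell\ne0\}$. For fixed $m$ these sets are disjoint, so the functions $f_m\circ T^j$ are orthogonal. Finally, $\sum_m\|f_m\|_0\le C\|f\|_{s-3}$ because $s-3>1/2$. ∎

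Functions of $y$ alone are harmless. If $f(y)\in W^s$ has mean zero, divide its $m$-th Fourier coefficient by $e(m\rho)-1$, which has modulus at least $c\,m^{-2}$. This gives
$$f=v\circ T-v,\qquad v\text{ continuous},\qquad\|v\|_\infty\le C\|f\|_s.\tag{6}$$
Combining (4), (6) and Lemma 1(a), every $F\in W^s(M)$ with $\int F\,d\mathrm{vol}=0$ satisfies
$$\|I_tF\|_\infty+\|I_t(ZF)\|_\infty+\|I_t(Z^2F)\|_\infty\le C(1+|t|)^\beta\|F\|_s.\tag{7}$$

**Lemma 2.** *Either alternative 1 of the Theorem holds, or $\|S_k\Phi_{zz}\|_0\ge c\sqrt k$ for some $c>0$ and all large $k$.*

*Proof.* For $\ell\ne0$, write $m=m'+K\ell j$ with $0\le m'<K|\ell|$, so that $|j|\le1+|m/\ell|$. For some $\zeta$ of modulus one,
$$e_{m,\ell}=\zeta e_{m',\ell}\circ T^j=\zeta e_{m',\ell}+v_{m,\ell}\circ T-v_{m,\ell},\qquad v_{m,\ell}=\zeta S_je_{m',\ell}.$$
Here $|v_{m,\ell}|\le|j|$ and $|\partial_z^2v_{m,\ell}|\le4\pi^2\ell^2|j|$. Since $s>3$, we have $\sum|\hat\Phi(m,\ell)|(1+m^2+\ell^2)<\infty$. Summing against $\hat\Phi(m,\ell)$, and using (6) for the terms with $\ell=0$, we obtain
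$$\Phi-1=\Psi+v\circ T-v.$$
The functions $\Psi,\Psi_{zz},v,v_{zz}$ are continuous, and the spectrum of $\Psi$ lies in $\{(m,\ell):0\le m<K|\ell|\}$.

If $\Psi=0$, the formula $u(\phi_tp)=v(p)+I_t(\tau-1)(p)$ takes the same value at $(p,t+1)$ and at $(Tp,t)$. It therefore defines a continuous function on $M$ with $Xu=\tau-1$.

If $\Psi\neq0$, then $\Psi_{zz}\ne0$, and the functions $\Psi_{zz}\circ T^j$ have disjoint spectra. Hence $\|S_k\Phi_{zz}\|_0\ge\sqrt k\,\|\Psi_{zz}\|_0-2\|v_{zz}\|_0$. ∎

From now on we assume the second case of Lemma 2, and we write $f=\Phi_{zz}$. This function is real and centred, and belongs to $W^{s-2}$.

## 4. Birkhoff sums spend little time in short intervals

We first show that every orbit quickly meets every translate of $\mathcal R_n(\eta)$.

**Lemma 3.** *For each $\eta\in(0,1)$ there is an integer $r\geq 1$ with the following property. For all $n\ge1$ and all $p,p_*\in\mathbb T^2$, some $0\le j<q_{n+r}$ satisfies $T^jp\in p_*+\mathcal R_n(\eta)$.*

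*Proof.* We look for an iterate $T^d$ that moves a suitable point of the orbit around the $z$-circle in small steps, while hardly changing $y$.

Fix an integer $A\ge3/\eta$, and take $B$ from Fact B with $\varepsilon=A^{-3}$. By (1), there is $r_0$ such that $q_{n+r_0}\ge2KA^2Bq_n$ for all $n$. Put $q=q_{n+r_0}$ and $Q=q_{n+2r_0}$. Fact B, applied to $\theta=Kq^2\rho$, gives a multiple $d=bq$ with
$$q\le d\le Bq,\qquad\|d\rho\|_{\mathbb T}\le B/q,\qquad\|Kd^2\rho\|_{\mathbb T}\le A^{-3}.$$

Write $p_*=(y_*,z_*)$. Since $Kd\ge q$, there is $y_0$ within $1/q$ of $y_*$ such that $Kdy_0+\sigma_d\equiv1/A \pmod 1$. Choose $0\le i<Q$ so that $T^ip=(y,z)$ satisfies $\|y-y_0\|_{\mathbb T}\le2/Q$. Then
$$\|Kdy+\sigma_d-1/A\|_{\mathbb T}\le2KBq/Q\le A^{-2}.$$
Iterating $T^d$ gives
$$T^{i+kd}p=\Big(y+kd\rho,\;\;z+k(Kdy+\sigma_d)+\tbinom k2Kd^2\rho\Big).$$
For $0\le k<A$, the first coordinate is within $(AB+2)/q\le\eta/q_n$ of $y_*$. The second is within $2/A$ of $z+k/A$, so for one such $k$ it is within $3/A\le\eta$ of $z_*$. Finally, $i+kd<Q+ABq\le2Q\le q_{n+2r_0+2}$. ∎

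**Lemma 4 (gaps).** *There is an integer $r\geq1$ with the following property. Let $n\ge1$, let $p\in\mathbb T^2$, and let $J\subset\mathbb R$ be an interval of length at most $\sqrt{q_n}$. Then any $q_{n+r}$ consecutive integers include $q_n$ consecutive integers $k$ with $S_kf(p)\notin J$.*

*Proof.* Since $S_{i+k}f(p)=S_if(p)+S_kf(T^ip)$, we may move $p$ and translate $J$ so that the given integers start at $0$.

By Lemma 2, there is $c_0>0$ with $\|S_kf\|_\infty\ge2c_0\sqrt k$ for all large $k$. By Lemma 1(a), there is $C_0$ with $\|S_kf\|_\infty\le C_0\sqrt{q_n}$ for $0\le k\le q_n$. By (1), we can fix $r_1$, independent of $n$, so that $q=q_{n+r_1}$ satisfies
$$\|S_qf\|_\infty\ge2c_0\sqrt q\qquad\text{and}\qquad c_0\sqrt q>(2C_0+1)\sqrt{q_n}.$$

Let $p_*$ maximize $|S_qf|$. Lemma 1(b) gives $\eta\in(0,1)$, independent of $n$, such that $|S_qf|\ge c_0\sqrt q$ on $p_*+\mathcal R_{n+r_1}(\eta)$. Let $r_2$ be the integer given by Lemma 3 for this $\eta$. Then some $0\le j<q_{n+r_1+r_2}$ satisfies
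$$|S_{j+q}f(p)-S_jf(p)|=|S_qf(T^jp)|>(2C_0+1)\sqrt{q_n}.$$
So, for $k_0=j$ or $k_0=j+q$, the distance from $S_{k_0}f(p)$ to $J$ exceeds $C_0\sqrt{q_n}$. By the choice of $C_0$, we have $S_kf(p)\notin J$ for $k_0\le k<k_0+q_n$. Finally, $k_0+q_n\le3q_{n+r_1+r_2}\le q_{n+r_1+r_2+4}$. ∎

**Proposition 5.** *There is $\delta_1>0$ such that, for all large integers $L$, all $p\in\mathbb T^2$ and all intervals $J$ of length at most $L^{0.48}$,*
$$\#\{0\le k<L:\ S_kf(p)\in J\}\le2L^{1-\delta_1}.$$

*Proof.* Let $E=\{k\ge0:S_kf(p)\in J\}$, and take $r$ from Lemma 4. By (D), there are indices $n_i=n_0+i(r+4)$, $0\le i\le\nu$, with
$$L^{0.96}\le q_{n_i}\le L\qquad\text{and}\qquad\nu\ge c\log L.$$
Lemma 4 applies to $J$ at each of them. Let $L_i$ be the power of two with $q_{n_i}/4<L_i\le q_{n_i}/2$. By (1), $L_{i+1}\ge q_{n_i+r}$.

Call a set of integers $[mL_i,(m+1)L_i)$, with $m\ge0$ an integer, an *$i$-block*. By Lemma 4, each $(i+1)$-block contains $2L_i$ consecutive integers outside $E$. It therefore contains an $i$-block disjoint from $E$. If $\varepsilon_i$ denotes the largest density of $E$ in an $i$-block, it follows that
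$$\varepsilon_{i+1}\le(1-L_i/L_{i+1})\,\varepsilon_i .$$
The product of the $\nu$ ratios $L_i/L_{i+1}$ is at least $1/L$. The inequality of arithmetic and geometric means gives
$$\varepsilon_\nu\le\exp\Big(-\sum_{i<\nu}\frac{L_i}{L_{i+1}}\Big)\le\exp\big(-\nu L^{-1/\nu}\big)\le L^{-\delta_1},\qquad\delta_1=ce^{-1/c}.$$
To finish, cover $[0,L)$ by $\nu$-blocks of total length at most $2L$. ∎

## 5. The shear is rarely small

**Proposition 6.** *There is $\delta_2>0$ such that, for all integers $N\ne0$,*
$$\mathrm{Leb}\{p:\ |S_N\Phi_z(p)|\le|N|^{1/3}\}\le C|N|^{-\delta_2}.$$

*Proof.* Since $|S_{-N}\Phi_z|$ and $|S_N\Phi_z|$ have the same distribution, we may assume that $N$ is positive and large. Put
$$G=S_N\Phi_z,\qquad U=\frac{G_y}{KN},\qquad E=\{|G|\le N^{1/3}\},\qquad E'=\{|U|\le N^{3/7}\}.$$
Note that $G\in W^{s-1}\subset C^1\cap W^2$.

*Most of $E$ lies in $E'$.* By (3),
$$G_{yy}=\sum_{0\le j<N}\big(\Phi_{zyy}+2Kj\,\Phi_{zzy}+K^2j^2\,\Phi_{zzz}\big)\circ T^j,$$
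so $\|G_{yy}\|_0\le CN^{5/2}$ by Lemma 1(c). With $\lambda=N^{1/3}$, integration by parts in $y$ gives
$$\frac1{2\lambda}\int_EG_y^2\le\int_{\mathbb T^2}\frac{\lambda\,G_y^2}{\lambda^2+G^2}=-\int_{\mathbb T^2}\arctan(G/\lambda)\,G_{yy}\le CN^{5/2}.$$
Thus $\int_EU^2\le CN^{5/6}$. By Chebyshev's inequality,
$$\mathrm{Leb}(E\setminus E')\le CN^{5/6-6/7}=CN^{-1/42}.$$

*The set $E'$ is small.* Differentiate the identity $G\circ T-G=\Phi_z\circ T^N-\Phi_z$ in $y$:
$$(G_y+KG_z)\circ T-G_y=(\Phi_{zy}+KNf)\circ T^N-\Phi_{zy}.$$
Here $\Phi_{zy}$ is bounded, and $G_z=S_Nf=O(N^\beta)$ by Lemma 1(a). Dividing by $KN$, we get, uniformly on $\mathbb T^2$,
$$U\circ T-U=f\circ T^N+O(N^{-0.49}).$$
Let $L=\lceil N^{0.9}\rceil$. Summing along an orbit gives
$$U(T^kp)=U(p)+S_kf(T^Np)+O(N^{0.41})\qquad(0\le k<L).$$
Note that $0.41<3/7<0.9\cdot0.48$. So if $T^kp\in E'$, then $S_kf(T^Np)$ lies in the interval centred at $-U(p)$ of length $4N^{3/7}\le L^{0.48}$. By invariance of Lebesgue measure and Proposition 5,
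$$\mathrm{Leb}(E')=\frac1L\int_{\mathbb T^2}\#\{0\le k<L:T^kp\in E'\}\,dp\le2L^{-\delta_1}.$$
Take $\delta_2=\min\{1/42,\ 0.9\,\delta_1\}$. ∎

## 6. Proof of the Theorem

We prove alternative 2. We may assume that $\int h\,d\mu=0$, that $\|h\|_s\le1$, and that $\|g\|_0+\|Zg\|_0\le1$. We may also assume that $|t|$ is large, since Cauchy–Schwarz handles bounded $t$.

**The shear.** We have $\psi_t(x)=\phi_{t^*(x)}(x)$, where the $C^2$ function $t^*$ is defined by $I_{t^*(x)}\tau(x)=t$. Clearly $|t^*|\le C|t|$. So (7), applied to $\tau-1$, gives $|t^*-t|\le C|t|^\beta$. Put
$$D(x)=-I_{t^*(x)}(Z\tau)(x).$$
Since $Z$ commutes with $X$, differentiating the equation defining $t^*$ gives $Zt^*=(\alpha\circ\psi_t)D$. Hence every $u\in C^1(M)$ satisfies
$$Z(u\circ\psi_t)=(Zu)\circ\psi_t+D\cdot(Vu)\circ\psi_t.\tag{8}$$
Also $ZD=-I_{t^*}(Z^2\tau)-((Z\tau)\circ\psi_t)\,Zt^*$. By (7),
$$|D|+|ZD|\le C|t|^\beta.\tag{9}$$

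Next apply (7) to the orbit segment between times $t$ and $t^*$, and then use (4). This gives
$$D(\phi_{t_0}p)=K\,S_{\lfloor t\rfloor}\Phi_z(p)+O(|t|^{\beta^2})\qquad(0\le t_0<1).$$
Put $\lambda=\frac12|t|^{1/3}$. Since $\beta^2<1/3$, Proposition 6 implies
$$\mathrm{vol}\{|D|\le\lambda\}\le C|t|^{-\delta_2}.\tag{10}$$

Fix a $C^1$ function $\kappa$ on $\mathbb R$ with $\kappa(\xi)=1/\xi$ for $|\xi|\ge1$, and set $w=\lambda^{-1}\kappa(D/\lambda)$. Then $|wD|\le C$ everywhere, and $wD=1$ wherever $|D|\ge\lambda$. By (9),
$$|w|+|Zw|\le C\big(\lambda^{-1}+\lambda^{-2}|t|^\beta\big)\le C|t|^{-1/7}.\tag{11}$$

**The observable is nearly a derivative along the flow.** The function $F=\tau h$ satisfies $\int F\,d\mathrm{vol}=0$ and $\|F\|_s\le C$. For $R\ge1$, put
$$u=-\frac1R\int_0^RI_{t'}F\,dt',\qquad h_R=\frac\alpha R\,I_RF.$$
Since $XI_{t'}F=F\circ\phi_{t'}-F$, we have $Xu=F-R^{-1}I_RF$. Together with (7), this gives
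$$h=Vu+h_R,\qquad|h_R|\le CR^{\beta-1},\qquad|u|+|Zu|\le CR.\tag{12}$$

**Integration by parts.** By (8) and (12),
$$h\circ\psi_t=(1-wD)\,(h\circ\psi_t)+wD\,(h_R\circ\psi_t)-w\,\big((Zu)\circ\psi_t\big)+w\,Z(u\circ\psi_t).$$
Integrate against $\bar g\,d\mu=\bar g\tau\,d\mathrm{vol}$, and estimate the four terms in absolute value.

* The first is at most $C|t|^{-\delta_2/2}$, by (10), Cauchy–Schwarz and $\|h\|_\infty\le C$.
* The second is at most $CR^{\beta-1}$, by (12).
* The third is at most $CR|t|^{-1/7}$, by (11) and (12).
* The fourth equals $-\int(u\circ\psi_t)\,Z(w\tau\bar g)\,d\mathrm{vol}$, because the flow of $Z$ preserves $\mathrm{vol}$. By (11) and (12), it too is at most $CR|t|^{-1/7}$.

Taking $R=|t|^{1/14}$, we conclude that
$$|\mathcal C_t(h,g)|\le C\big(|t|^{-\delta_2/2}+|t|^{-(1-\beta)/14}+|t|^{-1/14}\big).$$
This proves the Theorem. ∎
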